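\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,amscd}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmMain}{Theorem~\ref{thm:main}}
\newtheorem*{corFinite}{Corollary~\ref{cor:finite}}
\newtheorem*{thmSerre}{Theorem~\ref{thm:serre}}
\newtheorem*{propUniform}{Proposition~\ref{prop:uniform}}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\pd}{pd}
\newcommand{\gd}{\underline{\mathrm{gd}}\,}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\la}{\longrightarrow}

\title{A local-global principle for actions on contractible complexes}
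\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{20J05 (primary), 55P60, 55P91, 57M07 (secondary)}
\keywords{Kropholler's hierarchy, proper actions, acyclic complexes, Bredon modules, localization}

\begin{document}

\begin{abstract}
Suppose that for every prime field a discrete group acts on some $d$-dimensional complex which is acyclic over that field, always with stabilizers in a fixed family. We prove that it then acts on a contractible complex of dimension at most $2d+4$ with stabilizers in the same family. For families of finite subgroups the bound is $d+3$. The given actions need not be related to each other in any way. Consequently, membership in each level of Kropholler's hierarchy can be verified one characteristic at a time, and there is a version of Serre's theorem on finite index subgroups whose bound does not involve the index.
\end{abstract}

\maketitle

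% ------------------------------------------------------------------------------
\section*{Introduction}

This paper is concerned with actions of discrete groups on finite-dimensional contractible CW-complexes with prescribed stabilizers. Given a class of groups $\mathfrak{X}$, the groups which admit such an action with stabilizers in $\mathfrak{X}$ form the class $\HH_1\mathfrak{X}$, and iterating this operation yields Kropholler's hierarchy~\cite{K}. The case of the class $\mathfrak{F}$ of finite groups is the setting of two well-known problems:

\begin{enumerate}
\item The Kropholler--Mislin conjecture, which asserts that every group in $\HH_1\mathfrak{F}$ has a finite-dimensional classifying space for proper actions. It holds if the finite subgroups have bounded order~\cite{KM}, or just bounded length~\cite{L2}.

\item Brown's problem~\cite[VIII.11]{Bro} of comparing the least dimension of a contractible complex with finite stabilizers to the virtual cohomological dimension. Leary and Petrosyan~\cite{LP} showed that the two can differ.
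\end{enumerate}

A difficulty in both problems is that nothing is required of the fixed point sets, so there is no preferred equivariant homotopy type to work with. The standard obstructions to the existence of an action come from Smith theory, and each of them uses only acyclicity over a single field. It is therefore natural to ask whether there are further obstructions, which involve many primes at once. Our main result says that, up to a controlled change of dimension, there are none.

\begin{thmMain}
Let $G$ be a group, $\F$ a family of subgroups and $d\ge 0$. Assume that for each of the fields $k=\Q,\FF_2,\FF_3,\FF_5,\dots$ there is a $k$-acyclic $G$-CW-complex of dimension $\le d$ with stabilizers in $\F$. Then:
\begin{enumerate}
\item There is a contractible $G$-CW-complex of dimension $\le 2d+4$ with stabilizers in $\F$.
\item If $\F$ consists of finite groups, there is one of dimension $\le d+3$.
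\end{enumerate}
\end{thmMain}

Two classical ways of combining primes should be compared with this. The first is to take joins. This costs $d+1$ dimensions for each prime and gives nothing for infinitely many of them. The second applies to stabilizers of prime power order, where the singular sets belonging to different primes are disjoint and can be built separately. It underlies the constructions for finite groups in the tradition of Conner and Floyd~\cite{CF} and Oliver~\cite{O}; for infinite groups with such stabilizers see Leary and Nucinkis~\cite{LN}. For general stabilizers the singular sets overlap, and cells added for the sake of one prime disturb all the others.

\smallskip

The theorem has content already for a finite group $Q$. Write $O^{p'}(Q)$ for the normal closure of a Sylow $p$-subgroup.

\begin{corFinite}
Every finite group $Q$ acts on a contractible complex of dimension $\le 5$ so that each stabilizer is contained in $O^{p'}(Q)$ for some prime $p$.
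\end{corFinite}

Next, recall that if a subgroup of index $m$ in $G$ acts with finite stabilizers on a contractible $d$-complex, then Serre's construction~\cite[VIII.3]{Bro} provides such an action of $G$ in dimension $md$. We can remove the dependence on $m$ as soon as each prime can be avoided.

\begin{thmSerre}
Assume that for each prime $p$ the group $G$ has a normal subgroup of finite index prime to $p$ which acts with finite stabilizers on a contractible complex of dimension $\le d$. Then $G$ acts with finite stabilizers on a contractible complex of dimension $\le 3d+5$.
\end{thmSerre}

It is essential in Theorem~\ref{thm:main} that the same $d$ works for all fields:

\begin{propUniform}
There are a group $G$ and a family $\F$ of finite subgroups such that $G$ acts with stabilizers in $\F$ on a finite-dimensional $k$-acyclic complex for each prime field $k$, but on no finite-dimensional contractible complex.
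\end{propUniform}

\smallskip

We should be clear about what is not achieved. We neither prove nor refute the Kropholler--Mislin conjecture; we only obtain an equivalent form whose hypothesis can be checked in each characteristic separately (Corollary~\ref{cor:KM}). The local-global question itself is answered in full, but we do not know a place where it was raised in print.

The proof isolates the $p$-primary part of a relative complex by means of Zabrodsky's mixing of homotopy types~\cite{Z}, applied to all fixed point sets at once. Mixing has been used to construct group actions before, notably by Cappell and Weinberger~\cite{CW}, and equivariant localization was developed by May, McClure and Triantafillou~\cite{MMT}. The points specific to our argument are that a join makes unrelated complexes contain one and the same $2$-complex, and that passing to $p$-primary parts relative to this complex does not increase projective dimension.

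% ------------------------------------------------------------------------------
\section{Preliminaries}
\label{sec:prelim}

Throughout, $G$ is a discrete group of any cardinality and $\F$ is a \emph{family} of subgroups, that is, a non-empty set of subgroups closed under conjugation and under taking subgroups. An \emph{$\F$-complex} is a $G$-CW-complex with all stabilizers in $\F$. There is an $\F$-complex $E_\F G$ whose $H$-fixed point set is contractible for each $H\in\F$; see~\cite{L2}. For the family of all finite subgroups, the least dimension of such a complex is denoted by $\gd G$.

A space is \emph{$k$-acyclic} if it has the homology of a point with coefficients in $k$. Acyclic and simply connected spaces are in particular non-empty.

\begin{defn}
We write $\dim(G,\F)$ for the least dimension of a contractible $\F$-complex and, given a field $k$, $\dim_k(G,\F)$ for the least dimension of a $k$-acyclic $\F$-complex. Both may be infinite. We omit $\F$ if it is the family of all finite subgroups.
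\end{defn}

The join $X*Y$ of two $\F$-complexes, taken with the CW-topology, is an $\F$-complex of dimension $\dim X+\dim Y+1$, and $(X*Y)^H=X^H*Y^H$. Its reduced cellular chain complex is a shift of the tensor product of those of $X$ and $Y$. Hence $X*Y$ is $k$-acyclic whenever one of the factors is. The join of a simply connected complex with a non-empty complex is $2$-connected.

\smallskip

Let $\Or$ be the category of the $G$-sets $G/H$ with $H\in\F$. An \emph{$\Or$-module} is a contravariant functor from $\Or$ to abelian groups. Direct sums of the modules $\Z[\Hom_\Or(-,G/H)]$ are called \emph{free}, and they are projective. An $\F$-complex $X$ gives rise to a complex $C_*(X)$ of free $\Or$-modules, whose value at $G/H$ is the cellular chain complex of $X^H$. The same applies to pairs. We refer to~\cite{L1} for this material.

\begin{defn}
Let $C$ be a bounded below chain complex of $\Or$-modules. We write $\pd C\le n$ if, for each $\Or$-module $M$ and each $j>n$, there is no non-zero morphism in the derived category from $C$ to $M$ placed in degree $j$.
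\end{defn}

For a complex of projectives this means that $H^j(\Hom(C,M))=0$ for $j>n$, so $\pd C_*(X,A)\le\dim X$. The condition $\pd C\le n$ passes to direct sums, and an exact triangle $C'\to C\to C''\to$ yields the inequalities
\begin{equation}\label{eq:triangle}
\begin{aligned}
\pd C&\le\max(\pd C',\pd C''),\\
\pd C''&\le\max(\pd C,\pd C'+1),\\
\pd C'&\le\max(\pd C,\pd C''-1).
\end{aligned}
\end{equation}
The following observation is the source of our dimension bounds. We abbreviate $C\otimes\Z[1/p]$ to $C[1/p]$.

\begin{lem}\label{lem:primary}
Let $p$ be a prime and $f\colon D'\to D$ a morphism of bounded below complexes of $\Or$-modules. Assume that $D'[1/p]$ is exact and that multiplication by $p$ is bijective on the homology of the mapping cone of $f$. Then $\pd D'\le\pd D$.
\end{lem}

\begin{proof}
Let $E$ be the mapping cone. The two assumptions say that both morphisms
$$ D[1/p]\la E[1/p]\longleftarrow E $$
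are quasi-isomorphisms. Now $D[1/p]$ is the direct limit of $D\overset{p}\to D\overset{p}\to\cdots$, so there is an exact sequence
$$ 0\la\bigoplus_{i\ge0}D\la\bigoplus_{i\ge0}D\la D[1/p]\la 0. $$
Thus $\pd E\le\pd D+1$ by the second inequality in~\eqref{eq:triangle}. The third one, applied to $D'\to D\to E\to$, gives the claim.
\end{proof}

Finally, we recall what is needed from localization of spaces; see~\cite{Bou} and~\cite[Ch.~V]{BK}. For a fixed prime $p$, there are a functor $L$ on spaces and a natural map $X\to LX$ such that for simply connected $X$ the space $LX$ is simply connected, and the induced maps on homotopy groups and on reduced integral homology groups are the localizations $A\to A[1/p]$. Two consequences will be used:
\begin{enumerate}
\item[(L1)] A map of simply connected spaces which is bijective on $\pi_*\otimes\Z[1/p]$ is bijective on $H_*(-;\Z[1/p])$.
\item[(L2)] A simply connected space whose homotopy groups are $\Z[1/p]$-modules is $\FF_p$-acyclic.
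\end{enumerate}

% ------------------------------------------------------------------------------
\section{Gluing the primes together}
\label{sec:gluing}

In this section we deal with all positive characteristics at once. We fix a model of $E_\F G$ and denote its $2$-skeleton by $B$. For each $H\in\F$, the set $B^H$ is the $2$-skeleton of a contractible complex, so it is simply connected.

\begin{thm}\label{thm:gluing}
Assume that $\dim_{\FF_p}(G,\F)\le d$ for every prime $p$. Then there is an $\F$-complex $W$ of dimension $\le d+3$ with the following properties:
\begin{enumerate}
\item[(W1)] $W^H$ is simply connected for each $H\in\F$.
\item[(W2)] $W$ is $\FF_p$-acyclic for every prime $p$.
\item[(W3)] $H_*(W;\Q)\cong H_*(B;\Q)$ as graded $\Q G$-modules.
\end{enumerate}
\end{thm}

\begin{rem}
A simple model for the construction is the following. One can make a sphere $S^2$ acyclic modulo $p$ by coning it off, but if this is done once for each prime, new homology appears in degree $3$. Instead one can attach for each $p$ the mapping telescope of the degree $p$ map. This has the desired effect modulo $p$ and no effect modulo other primes, so all the telescopes can be attached simultaneously. The result is a rational sphere of dimension $3$.
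\end{rem}

The next lemma turns any sufficiently connected extension of $B$ into an analogue of the telescope.

\begin{lem}\label{lem:mixing}
Let $p$ be a prime and $Y\supseteq B$ an $\F$-complex such that, for each $H\in\F$, the space $Y^H$ is simply connected and $\pi_2(B^H)\to\pi_2(Y^H)$ is surjective. Then there are an $\F$-complex $V\supseteq B$ and a cellular $G$-map $V\to Y$ extending the inclusion of $B$ such that for each $H\in\F$:
\begin{enumerate}
\item $V^H$ is simply connected,
\item $H_*(V^H,B^H;\Z[1/p])=0$, and
\item $V^H\to Y^H$ is bijective on $H_*(-;\FF_p)$.
\end{enumerate}
\end{lem}

\begin{proof}
For $H\in\F$, let $T_H$ be the standard homotopy pullback in the square
$$
\begin{CD}
T_H @>>> L(B^H)\\
@VVV @VVV\\
Y^H @>>> L(Y^H).
\end{CD}
$$
Since $L$ is a functor, $G/H\mapsto T_H$ is a contravariant functor from $\Or$ to spaces. The naturality of $X\to LX$ provides a natural factorization $B^H\to T_H\to Y^H$ of the inclusion. We first check (1)--(3) with $T_H$ in place of $V^H$.

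The homotopy fibre $\Phi$ of $T_H\to Y^H$ is that of $L(B^H)\to L(Y^H)$. The latter is a map of simply connected spaces which is surjective on $\pi_2$. Hence $\Phi$ is simply connected and its homotopy groups are $\Z[1/p]$-modules. It follows that $T_H$ is simply connected. Moreover, $\Phi$ is $\FF_p$-acyclic by (L2), and the Serre spectral sequence gives~(3). To obtain (2), we tensor the exact sequence
$$ \cdots\la\pi_i(T_H)\la\pi_i(Y^H)\oplus\pi_i(L(B^H))\la\pi_i(L(Y^H))\la\pi_{i-1}(T_H)\la\cdots $$
with $\Z[1/p]$. As $\pi_i(Y^H)[1/p]\to\pi_i(L(Y^H))$ is bijective for all $i$, so is $\pi_i(T_H)[1/p]\to\pi_i(L(B^H))$. Therefore $B^H\to T_H$ is bijective on $\pi_*\otimes\Z[1/p]$, and (L1) applies.

It remains to realize the spaces $T_H$ as fixed point sets, which is the usual CW-approximation over the orbit category (cf.~\cite{El,DL}). Namely, suppose that $V'$ is an $\F$-complex with a natural map $(V')^H\to T_H$, and that we attach $G/K\times D^n$ along a map $S^{n-1}\to(V')^K$. By the Yoneda lemma, to extend the natural map over the new cells amounts to extending $S^{n-1}\to T_K$ over $D^n$. Starting with $B$, we attach such cells for $n=0,1,2,\dots$ in turn, one for each $K\in\F$, each cellular attaching map and each extension. This produces an $\F$-complex $V\supseteq B$ and natural weak equivalences $V^H\to T_H$ under $B^H$.

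The composite natural map $V^H\to T_H\to Y^H$ is induced by its component at the trivial subgroup, which is a $G$-map $V\to Y$. We make it cellular by a $G$-homotopy relative to $B$.
\end{proof}

The complex $V$ just constructed is infinite-dimensional. Its relative chain complex, however, is short.

\begin{lem}\label{lem:short}
In the situation of Lemma~\ref{lem:mixing} we have $\pd C_*(V,B)\le\dim Y$.
\end{lem}

\begin{proof}
Consider the induced morphism $f\colon C_*(V,B)\to C_*(Y,B)$. By~(2), the complex $C_*(V,B)[1/p]$ is exact. The value of the mapping cone of $f$ at $G/H$ is a complex of free abelian groups which, by~(3), becomes exact after tensoring with $\FF_p$. So $p$ acts bijectively on its homology, and Lemma~\ref{lem:primary} yields $\pd C_*(V,B)\le\pd C_*(Y,B)\le\dim Y$.
\end{proof}

We can now assemble the pieces.

\begin{proof}[Proof of Theorem~\ref{thm:gluing}]
For each prime $p$, choose an $\FF_p$-acyclic $\F$-complex $X_p$ of dimension $\le d$ and put
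$$ Y_p=B*X_p. $$
This is an $\FF_p$-acyclic $\F$-complex of dimension $\le d+3$ which contains $B$. Let $H\in\F$. If $X_p^H$ is empty, then $Y_p^H=B^H$, and otherwise $Y_p^H$ is $2$-connected. In both cases the assumptions of Lemma~\ref{lem:mixing} hold, and we obtain a factorization $B\subseteq V_p\to Y_p$. In particular, $V_p$ is $\FF_p$-acyclic.

Let $U$ be the union of all the $V_p$, glued along $B$. Each $U^H$ with $H\in\F$ is simply connected by van Kampen's theorem, and
$$ C_*(U,B)=\bigoplus_p C_*(V_p,B). $$
By Lemma~\ref{lem:mixing}(2), the pair $(V_p,B)$ has no homology with coefficients in a field of characteristic different from $p$. Hence $H_*(U,B;\Q)=0$, and for every prime $q$ we have
$$ H_*(U,V_q;\FF_q)=\bigoplus_{p\ne q}H_*(V_p,B;\FF_q)=0. $$
Thus $U$ satisfies (W1)--(W3).

Finally, Lemma~\ref{lem:short} gives $\pd C_*(U,B)\le d+3$. Since $\dim B\le2$, we get $\pd C_*(U)\le d+3$ from~\eqref{eq:triangle}. By Lemma~\ref{lem:wall}, there is a $G$-map $W\to U$ from an $\F$-complex of dimension $\le d+3$ which is a homotopy equivalence on all fixed point sets. Then $W$ satisfies (W1)--(W3) as well.
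\end{proof}

% ------------------------------------------------------------------------------
\section{The local-global principle}
\label{sec:main}

The reduced homology of the complex $W$ consists of rational vector spaces. To remove it we use the hypothesis in characteristic zero.

\begin{thm}\label{thm:main}
Let $G$ be a group and $\F$ a family of subgroups such that $\dim_k(G,\F)\le d$ for each prime field $k$. Then the following hold:
\begin{enumerate}
\item $\dim(G,\F)\le 2d+4$.
\item If all groups in $\F$ are finite, then $\dim(G,\F)\le d+3$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $W$ be as in Theorem~\ref{thm:gluing} and let $X_0$ be a $\Q$-acyclic $\F$-complex of dimension $\le d$. Note that if a space is $\FF_p$-acyclic for all $p$, then every prime acts bijectively on its reduced integral homology, which therefore agrees with the reduced rational homology.

(1) The join $W*X_0$ is a simply connected $\F$-complex of dimension $\le 2d+4$. It is acyclic over every prime field, hence over $\Z$, and so it is contractible.

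(2) If $d=0$, then $X_0$ is a point and there is nothing to prove. Let $d\ge1$. By (W2) and (W3), the reduced integral homology of $W$ is concentrated in degree $2$, where it is isomorphic to $M=H_2(B;\Q)$.

As the stabilizers are finite, the rational cellular chain modules of $X_0$ and of $B$ are projective over $\Q G$. Those of $X_0$ show that $\pd_{\Q G}\Q\le d$. Those of $B$ form an exact sequence
$$ 0\la M\la C_2(B;\Q)\la C_1(B;\Q)\la C_0(B;\Q)\la\Q\la0, $$
whence $\pd_{\Q G}M\le\max(d-3,0)$. Tensoring a free resolution of the abelian group $\Q$ with $\Z G$, we see that $\pd_{\Z G}\Q G\le1$. It follows that
$$ \pd_{\Z G}M\le\max(d-2,1)\le d. $$

Now kill all homotopy groups of $W$ by attaching free $G$-cells of dimension $\ge3$. We obtain a contractible $\F$-complex $X$ with $X^H=W^H$ for $H\ne1$. The complex $C_*(X,W)$ vanishes at $G/H$ for $H\ne1$, and at $G/1$ its only homology is $M$ in degree $3$. Extension by zero is an exact functor from $\Z G$-modules to $\Or$-modules which takes $\Z G$ to the free module $\Z[\Hom_\Or(-,G/1)]$. Therefore
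$$ \pd C_*(X,W)\le 3+\pd_{\Z G}M\le d+3. $$
Together with $\dim W\le d+3$ this gives $\pd C_*(X)\le d+3$. All the spaces $X^H$ with $H\in\F$ are simply connected, so Lemma~\ref{lem:wall} replaces $X$ by a contractible $\F$-complex of dimension $\le d+3$.
\end{proof}

\begin{rem}
The proof of (1) treats all fixed point sets alike. If $H\in\F$ is such that $X_0^H$ is $\Q$-acyclic and $X_p^H$ is $\FF_p$-acyclic for every $p$, then the same argument shows that $(W*X_0)^H$ is contractible.
\end{rem}

Applying the theorem to the family of subgroups of $G$ which lie in a given class, we obtain a description of Kropholler's operation.

\begin{cor}\label{cor:hierarchy}
Let $\mathfrak{X}$ be a non-empty class of groups closed under isomorphisms and subgroups. A group $G$ belongs to $\HH_1\mathfrak{X}$ if and only if there is $d$ such that, for each prime field $k$, there is a $k$-acyclic $G$-CW-complex of dimension $\le d$ with stabilizers in $\mathfrak{X}$. \qed
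\end{cor}

In order to state the consequence for the Kropholler--Mislin conjecture, we need a standard construction for free products.

\begin{lem}\label{lem:free product}
Let $d\ge1$ and let $G$ be the free product of groups $G_i$, $i\in I$. If each $G_i$ acts on a $k$-acyclic (respectively contractible) complex $X_i$ of dimension $\le d$, then so does $G$, with each non-trivial stabilizer conjugate to a stabilizer in some $X_i$.
\end{lem}

\begin{proof}
Choose vertices $x_i\in X_i$. Take the disjoint union of the complexes $G\times_{G_i}X_i$ and of the discrete set $G$, and for all $g\in G$ and $i\in I$ join $g$ to $(g,x_i)$ by an edge. Collapsing each translate of each $X_i$ to a point gives the Bass--Serre tree of the free product. The collapsing map is a $k$-homology equivalence (respectively a homotopy equivalence).
\end{proof}

\begin{cor}\label{cor:KM}
The Kropholler--Mislin conjecture holds if and only if there is a function $f\colon\mathbb{N}\to\mathbb{N}$ such that $\gd G\le f(d)$ whenever $\dim_k(G)\le d$ for all prime fields $k$.
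\end{cor}

\begin{proof}
The existence of $f$ clearly implies the conjecture. If there is no such function, then for some $d$ there are groups $G_n$ with $\gd G_n\ge n$ and $\dim_k(G_n)\le d$ for all $k$. By Theorem~\ref{thm:main}(2) and Lemma~\ref{lem:free product}, their free product $G$ satisfies $\dim(G)\le d+3$. On the other hand $\gd G\ge\gd G_n$ for all $n$, so the conjecture fails for $G$.
\end{proof}

% ------------------------------------------------------------------------------
\section{Finite groups and finite extensions}
\label{sec:finite}

What makes Theorem~\ref{thm:main} useful is that acyclicity over one field is often very cheap. The basic instance is the following well-known construction.

\begin{lem}\label{lem:two dim}
Let $Q$ be a finite group and $k$ a prime field. Let $\Gamma$ be a connected $1$-dimensional $Q$-CW-complex such that $H_1(\Gamma;k)$ is a projective $kQ$-module. Then $\Gamma$ can be made $k$-acyclic by attaching free $Q$-cells of dimensions $1$ and $2$. In particular, if $|Q|$ is invertible in $k$, then $Q$ acts freely on a $k$-acyclic simplicial complex of dimension $\le2$.
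\end{lem}

\begin{proof}
By the Eilenberg swindle, $H_1(\Gamma;k)$ becomes free after we attach sufficiently many free orbits of loops. The elements of a basis are represented by closed edge paths; for $k=\Q$ we first multiply them by suitable non-zero integers. Attaching a free orbit of $2$-cells along each of these paths kills $H_1$ and creates no $H_2$ over $k$. For the last statement, start with a Cayley graph of $Q$, use Maschke's theorem, and subdivide the result.
\end{proof}

\begin{cor}\label{cor:finite}
Let $Q$ be a finite group and $\F$ the family of subgroups which are contained in $O^{p'}(Q)$ for some prime $p$. Then $\dim(Q,\F)\le5$.
\end{cor}

\begin{proof}
The order of $Q/O^{p'}(Q)$ is prime to $p$, so Lemma~\ref{lem:two dim} applied to this quotient gives $\dim_{\FF_p}(Q,\F)\le2$. Applied to $Q$ itself, it gives $\dim_\Q(Q,\F)\le2$. Now use Theorem~\ref{thm:main}(2).
\end{proof}

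For finite extensions, the complexes from Lemma~\ref{lem:two dim} serve as a geometric substitute for the transfer.

\begin{lem}\label{lem:transfer}
Let $k$ be a prime field and $N$ a normal subgroup of $G$ whose index is finite and invertible in $k$. Then $\dim_k(G)\le 3\dim_k(N)+2$.
\end{lem}

\begin{proof}
Let $X$ be a $k$-acyclic $N$-CW-complex of dimension $d$ with finite stabilizers, and let $S$ be a $k$-acyclic simplicial complex of dimension $\le2$ on which $G/N$ acts freely. Take one copy of $G\times_NX$ for each orbit of vertices of $S$. The disjoint union of these copies maps equivariantly onto the vertex set of $S$, and the fibre $X_v$ over each vertex $v$ is a copy of $X$.

For a simplex $\sigma$ of $S$, let $Z_\sigma$ be the join of the $X_v$ with $v\in\sigma$. Let $Z$ be the union of the $Z_\sigma$ inside the join of all the $X_v$. This is a $G$-CW-complex of dimension $\le 3d+2$, with an equivariant projection $Z\to S$. The stabilizer of a point of $Z$ lies in $N$ and fixes a point of some $X_v$, so it is finite. The preimage of a closed simplex $\sigma$ is $Z_\sigma$, which is $k$-acyclic. By the Mayer--Vietoris sequence and induction, the projection is a $k$-homology equivalence over each finite subcomplex of $S$, and hence over $S$. Thus $Z$ is $k$-acyclic.
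\end{proof}

\begin{thm}\label{thm:serre}
Assume that for each prime $p$ there is a normal subgroup $N_p$ of $G$, of finite index prime to $p$, with $\dim(N_p)\le d$. Then $\dim(G)\le3d+5$.
\end{thm}

\begin{proof}
We apply Lemma~\ref{lem:transfer} to $N_p$ for $k=\FF_p$ and to $N_2$ for $k=\Q$. This gives $\dim_k(G)\le3d+2$ for every prime field, and Theorem~\ref{thm:main}(2) finishes the proof.
\end{proof}

We conclude with two limits of the principle. The first concerns the constant.

\begin{rem}
One cannot replace $d+3$ by $d$ in Theorem~\ref{thm:main}(2). For the cyclic group of order $6$ and the family of its proper subgroups, the proof of Corollary~\ref{cor:finite} shows that $\dim_k\le2$ for every prime field $k$. However, a finite solvable group acting on an acyclic $2$-complex has a fixed point~\cite{CD}. We do not know whether $3$ is the best constant.
\end{rem}

The second is that a common bound for all fields is necessary.

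\begin{prop}\label{prop:uniform}
There is a group $G$ such that, for the family $\F$ of its finite subgroups of prime power order, $\dim_k(G,\F)$ is finite for every prime field $k$, while $\dim(G,\F)$ is infinite.
\end{prop}

\begin{proof}
We use the letter $\F$ for the subgroups of prime power order in any group. For an odd prime $p$, choose a finite field $K_p$ of characteristic $2$ whose multiplicative group has a subgroup $C_p$ of order $p$. Put $A_p=K_p\rtimes C_p$, and let $Q_p$ be the direct product of $p$ copies of $A_p$. We take for $G$ the free product of all the $Q_p$.

If the characteristic of $k$ is not $p$, then $\dim_k(Q_p,\F)\le2$ by Lemma~\ref{lem:two dim}. Indeed, in characteristic $2$ we apply it to the quotient of $Q_p$ by its normal Sylow $2$-subgroup, and otherwise to $Q_p$ itself.

For $k=\FF_p$, let $\Gamma$ be a connected $A_p$-graph with vertex set $A_p/C_p$ and free orbits of edges. The Sylow subgroup $C_p$ fixes one vertex and permutes the others freely. So the kernel of the augmentation $k[A_p/C_p]\to k$ is free over $kC_p$, and hence projective over $kA_p$. Then $H_1(\Gamma;k)$ is projective, too. Lemma~\ref{lem:two dim} gives a $k$-acyclic $2$-complex on which $A_p$ acts with stabilizers of order $1$ or $p$, and the product of $p$ copies of it shows that $\dim_{\FF_p}(Q_p,\F)\le2p$. By Lemma~\ref{lem:free product}, $\dim_k(G,\F)$ is finite for each prime field $k$.

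Suppose now that $X$ is a finite-dimensional contractible $\F$-complex for $G$, and fix an odd prime $p$. In the $i$-th factor of $Q_p$, choose generators $a_i,b_i$ of two distinct subgroups of order $p$. The order of $\langle a_i,b_i\rangle$ is not a prime power, so $X^{a_i}\cap X^{b_i}$ is empty. Any intersection of the $2p$ subcomplexes $X^{a_i},X^{b_i}$ which involves no such pair is the fixed point set of a $p$-group, so it is $\FF_p$-acyclic by Smith's theorem~\cite[VII.10]{Bro}. Hence the union of these subcomplexes has the same mod $p$ homology as their nerve. The nerve is the join of $p$ copies of $S^0$, so $\dim X\ge p-1$. As $p$ was arbitrary, this is a contradiction.
\end{proof}

The last paragraph also shows that no uniform bound as in Corollary~\ref{cor:finite} exists for stabilizers of prime power order.

% ------------------------------------------------------------------------------
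\appendix
\section{From projective dimension to dimension}
\label{sec:wall}

We have twice used the equivariant form of Wall's criterion~\cite{W} for a complex to be of a given dimension up to homotopy. A general treatment can be found in~\cite[\S14]{L1}. The simply connected case has a short proof, which we include.

\begin{lem}\label{lem:wall}
Let $n\ge3$ and let $X$ be an $\F$-complex such that $X^H$ is simply connected for each $H\in\F$ and $\pd C_*(X)\le n$. Then there are an $\F$-complex $X'$ of dimension $\le n$ and a $G$-map $X'\to X$ which is a homotopy equivalence on all fixed point sets.
\end{lem}

\begin{proof}
Write $C=C_*(X)$. For $j>n$, the projection $C_j\to C_j/\partial C_{j+1}$ is a cocycle, hence a coboundary, and so it vanishes on cycles. Thus $H_j(C)=0$ for $j>n$. Similarly, the cocycle $\partial\colon C_{n+1}\to\partial C_{n+1}$ is a coboundary, which means that $\partial C_{n+1}$ is a direct summand of $C_n$. So $P=C_n/\partial C_{n+1}$ is projective, and it is the only homology of $C_*(X,X^{(n-1)})$. By the Eilenberg swindle, there is a free module $F$ such that $P\oplus F$ is free.

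For each summand $\Z[\Hom_\Or(-,G/H)]$ of $F$, attach $G/H\times D^{n-1}$ to $X^{(n-1)}$ along the constant map from $S^{n-2}$ to a vertex of $X^H$. Call the result $A$, and let $f\colon A\to X$ be the map which collapses the new spheres. The mapping cone of $C_*(f)$ then has only one non-zero homology module, namely $P\oplus F$ in degree $n$.

Since $n\ge3$, each $A^H$ with $H\in\F$ is simply connected. By the relative Hurewicz theorem, every element of $(P\oplus F)(G/H)$ is represented by a map $S^{n-1}\to A^H$ together with a null-homotopy of its image in $X^H$. Use these representatives to attach one cell $G/H\times D^n$ for each element of a basis of $P\oplus F$, and to extend $f$ over it. The resulting $G$-map $X'\to X$ is a homology equivalence on $H$-fixed points for each $H\in\F$. As these spaces are simply connected, it is a homotopy equivalence on them. For $H\notin\F$ both fixed point sets are empty.
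\end{proof}

% ------------------------------------------------------------------------------
\end{document}
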